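\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\uu}{_{\mathsf{u}}}
\newcommand{\Nash}{\mathsf{Nash}}
\newcommand{\Core}{\mathsf{Core}}
\newcommand{\SM}{\mathsf{StableMatching}}
\newcommand{\Sat}{\mathsf{SAT}}
\newcommand{\poly}{\mathrm{poly}}

\title{\bf Trial and Error without the Ellipsoid Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the trial-and-error model of Bei, Chen and Zhang, an algorithm must solve a
search problem without seeing the input. It proposes solutions, and after each
failure it is told the name of one violated constraint. Their main algorithmic
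theorem says that hiding the input costs only a polynomial factor for Nash, Core,
Stable Matching and SAT. Its depth lies in the first two problems, for which the
known proof invokes the Gr\"otschel--Lov\'asz--Schrijver theorem on polyhedra that
need not be full-dimensional.

We give a short, self-contained proof of the whole theorem. The main tool is a
five-line loop that stores one integer lattice and adds one coordinate to it per
error. A determinant bounds the number of rounds, and a perceptron inequality shows
that the hidden object is never lost. The proof needs no ellipsoids, no Diophantine
approximation, and no recursion on subspaces. The one fact about lattice reduction
that it uses is proved in full.
\end{abstract}

\section{Introduction}

An algorithm is usually handed its input. Sometimes it can only suggest an answer
and listen to an objection.
\begin{itemize}
\item A mediator recommends strategies to two players whose payoffs she does not
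know. One of them names a strategy that he would rather play.
\item A planner divides the cost of a shared facility. Some coalition complains that
it is overcharged, but does not say by how much.
\end{itemize}
Bei, Chen and Zhang~\cite{BCZ} showed that such objections are enough to reach an
exact solution in polynomial time. This paper gives an elementary explanation.

\subsection{Model and Preliminaries}

Let $\A$ be a search problem whose solutions are defined by a family of constraints.
In its \emph{unknown-input version} $\A\uu$, an algorithm knows the size parameters
of the instance and has two oracles. The \emph{verification oracle} $\V$ takes a
candidate solution, called a \emph{trial}. It accepts if the trial solves the hidden
instance, and otherwise returns the index of a violated constraint, chosen
adversarially. The \emph{computation oracle} solves any explicit instance of $\A$.
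We write $\A\uu\in\mathbf{P}^{\V,\A}$ if a deterministic polynomial-time algorithm
with these oracles solves every hidden instance, or correctly reports that it has no
solution.

Numbers are rational and written in binary. A number is \emph{$L$-bit} if its
numerator and denominator are at most $2^L$ in absolute value, and a point is $L$-bit
if its coordinates are. A bound on the bit length of the hidden numbers is one of the
size parameters. As usual, an oracle's answer has length polynomial in the size of
the instance and of the query. We use freely that rational linear systems can be
solved exactly in polynomial time~\cite{Edm}.

\subsection{Our Results and Techniques}

We give a new proof of the main algorithmic result of~\cite{BCZ}, Theorem~1 there.

\begin{Thm}[Bei, Chen and Zhang]\label{thm:main}
We have $\A\uu\in\mathbf{P}^{\V,\A}$ when $\A$ is any of the following.
\begin{itemize}
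\item $\Nash$: compute an exact equilibrium of a normal-form game.
\item $\Core$: compute a vector in the core of a cost-sharing game.
\item $\SM$: compute a stable matching in a two-sided market.
\item $\Sat$: compute an assignment that satisfies a CNF formula.
\end{itemize}
\end{Thm}

As in~\cite{BCZ}, $\Nash$ refers to two players, since with more players every
equilibrium may be irrational. Approximate equilibria for more players are covered
in Section~\ref{sec:nash}.

The last two items follow by counting what each error eliminates. The first two are
harder, because the object to be located may be a single point and the answer must be
exact. Both follow in a few lines from the next theorem, whose proof is our
contribution.

\begin{Thm}\label{thm:point}
There is a deterministic algorithm that, given $d,L\ge1$, proposes points
$X_1,X_2,\dots\in\Q^d$ and receives after each $X_t$ a rational affine function
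$\ell_t$ with $\ell_t(X_t)\le0$. Whatever the replies are:
\begin{enumerate}
\item[(a)] It halts after $\poly(d,L)$ replies, and every $X_t$ has length
$\poly(d,L)$. Its running time is polynomial in $d$, $L$ and the length of the
longest reply.
\item[(b)] When it halts, no $L$-bit point $U$ satisfies $\ell_t(U)>0$ for all $t$.
\end{enumerate}
\end{Thm}

The earlier route~\cite[Theorem~6.4.1]{GLS} has four stages. It runs the ellipsoid
method in finite precision until the volume is tiny, extracts a thin direction,
converts that direction into an exact equation by simultaneous Diophantine
approximation, and recurses inside the resulting hyperplane while controlling
encoding lengths. The third stage rests in turn on lattice reduction~\cite{LLL}.

We keep only the basic exchange step of lattice reduction. The state of our algorithm
is a basis of an integer lattice in which the hidden point is represented by a short
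vector. Discarding a basis vector that no short vector can use solves two problems at
once: it lowers the dimension when necessary, and it keeps all numbers small. So
there is a single loop, and rounding errors do not have to be tracked from one round
to the next in the stored basis.

Our polynomial bounds are worse than those of the ellipsoid method. We also do not
reprove the other results of~\cite{BCZ}, namely the sharper trial bounds and the
hardness theorems.

\subsection{Relation to Existing Work}

\noindent{\bf Trial and error.}
The way we turn errors into linear inequalities for $\Nash$ and $\Core$ is taken
from~\cite{BCZ}. So is the algorithm for $\Sat$, and their concluding remarks mention
the cubic bound for $\SM$. We include these arguments to make the proof complete.
Ivanyos et al.~\cite{IKQSS} proved general transfer theorems for hidden constraints
over finite alphabets, and used them to simplify the hardness proofs of~\cite{BCZ}.
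The trial complexity of stable matching is studied further in~\cite{EGK}.

\medskip\noindent{\bf Exact solutions from separation oracles.}
The closest work to Theorem~\ref{thm:point}, after~\cite{GLS}, is that of
Jiang~\cite{Jiang}. He obtains much better query bounds by alternating a
cutting-plane method with short-vector computations and lattice projections. Dadush,
V\'egh and Zambelli~\cite{DVZ} avoid lattices, using a subroutine that produces
approximate dual certificates. Their lattice-free algorithm assumes that the
inequalities come from a fixed system, or that their normals have length bounded in
terms of the polyhedron alone. This holds for $\Core$, but the normals that arise for
$\Nash$ grow with the trial.

\medskip\noindent{\bf Learning.}
Our query rule is the second-order perceptron of Cesa-Bianchi, Conconi and
Gentile~\cite{CCG}, written geometrically. The two inequalities in
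Claims~\ref{cl:sigma} and~\ref{cl:alive} have close counterparts in Sakaue's regret
analysis for contextual recommendation~\cite{Sak}. Normalizing a reply in the current
metric is familiar from the ellipsoid method, and a related normalization is used
in~\cite{Cai}. These works bound mistakes under a margin, or regret, whereas we need
exact termination without a margin.

\medskip\noindent{\bf Lattices.}
Lemma~\ref{lem:prune} is the algorithm of Lenstra, Lenstra and Lov\'asz~\cite{LLL}
with removals. Discarding basis vectors in this way, and feeding data into a lattice
gradually, are known from work on integer relations and
factoring~\cite{HJLS,HN}. What appears to be new here is the combination: the
perceptron's matrix is kept as the Gram matrix of an integer lattice, which is pruned
in every round.

\section{Stable Matching}

There are $n$ men and $n$ women, each with a strict ranking of the other side. A pair
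$(m,w)$ \emph{blocks} a perfect matching $\mu$ if $w\succ_m\mu(m)$ and
$m\succ_w\mu(w)$. A matching without a blocking pair is \emph{stable}, and one always
exists~\cite{GS}. In $\SM\uu$ the rankings are hidden, and $\V$ answers an unstable
matching with a blocking pair.

\begin{Thm}\label{thm:sm}
$\SM\uu$ can be solved in polynomial time with at most $n^3$ trials.
\end{Thm}

\begin{proof}
Record every comparison revealed so far. For each agent, choose by topological
sorting a ranking that agrees with the record. Compute a stable matching $\mu$ for
these rankings and try it. A blocking pair $(m,w)$ reveals the true comparisons
$w\succ_m\mu(m)$ and $m\succ_w\mu(w)$. They do not both hold in the chosen rankings,
so at least one is new. There are only $2n\binom n2<n^3$ comparisons to reveal.
\end{proof}

\section{SAT}

In $\Sat\uu$ a CNF formula with $n$ variables and $m$ clauses is hidden, and $\V$
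answers a failing assignment with the index of a false clause.

\begin{Thm}\label{thm:sat}
$\Sat\uu$ can be solved in polynomial time with a $\Sat$ oracle and $O(mn)$ trials.
\end{Thm}

\begin{proof}
Keep a clause $C_i'$ that contains all literals of the $i$-th hidden clause, starting
with all $2n$ literals. Give $\bigwedge_iC_i'$ to the computation oracle. If it is
unsatisfiable, then so is the hidden formula. Otherwise try the assignment returned.
If $\V$ answers $i$, delete from $C_i'$ the literals that this assignment makes true.
There is at least one, and none of them belongs to the hidden clause. So at most $2mn$
trials fail.
\end{proof}

\section{Hidden Point}\label{sec:point}

We first prove a version of Theorem~\ref{thm:point} for integer points and linear
functions.

\begin{Lem}\label{lem:int}
There is a deterministic algorithm that, given $n\ge2000$ and $1\le d\le n$, queries
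points $x_t\in\Q^d$ and receives vectors $a_t\in\Q^d$ with $a_t\cdot x_t\le0$. It
halts after $O(n^7)$ queries, each of length $\poly(n)$, in time polynomial in $n$ and
the length of the longest reply. When it halts, no $u\in\{0,1,\dots,2^n\}^d$ satisfies
$a_t\cdot u>0$ for all $t$.
\end{Lem}

\noindent{\em Idea of the proof.}
Start from a copy of $\Z^d$. After each reply $a$, suitably scaled and rounded, give
every lattice point $v$ the new coordinate $a\cdot v$. This stretches the lattice, so
its determinant grows geometrically. A point $u$ that satisfies all replies is hardly
stretched, because its new coordinates are small and positive, and the queries are
chosen so that their sum stays small. A lattice with a very large determinant has all
its short vectors in a sublattice of lower rank, which we can find. The rank can drop
only $d$ times, so eventually no such $u$ is left.\hfill$\square$

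\medskip
The sublattice is supplied by the following lemma. All lengths are Euclidean, and the
zero lattice has the empty basis.

\begin{Lem}[Pruning]\label{lem:prune}
Given an integer $R\ge1$ and a basis of an integer lattice $\Lambda$ of rank at most
$n$, one can compute in polynomial time a basis of a sublattice $\Lambda'$ such that
\begin{enumerate}
\item[(i)] $\Lambda'$ contains every vector of $\Lambda$ of length at most $R$;
\item[(ii)] $\Lambda'=\Lambda$, or $\Lambda'$ has smaller rank;
\item[(iii)] every vector of the new basis has length at most $2^nR$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $b_1,\dots,b_k$ be the current basis. Write
$b_i=b_i^*+\sum_{j<i}\mu_{ij}b_j^*$ for its Gram--Schmidt decomposition, and put
$h_i=\|b_i^*\|$. Repeat the following.
\begin{itemize}
\item For $i=2,\dots,k$ and $j=i-1,\dots,1$, subtract from $b_i$ the multiple of $b_j$
by an integer nearest to $\mu_{ij}$. This keeps every $b_i^*$ and makes all
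$|\mu_{ij}|\le\frac12$.
\item If $h_k>R$, delete $b_k$. Otherwise, if $h_i>2h_{i+1}$ for some $i$, swap $b_i$
and $b_{i+1}$. If neither applies, or the basis is empty, stop.
\end{itemize}
Only deletions change the lattice, which gives (ii). A lattice vector with a nonzero
coefficient on $b_k$ has length at least $h_k$, which gives (i). At the end
$h_i\le2^{k-i}R$, so $\|b_i\|^2\le\sum_{j\le k}h_j^2\le4^kR^2$, which gives (iii).

For the running time, the numbers $D_j=(h_1\cdots h_j)^2$ are Gram determinants of
independent integer vectors, hence positive integers. A swap replaces $h_i^2$ by
$h_{i+1}^2+\mu_{i+1,i}^2h_i^2<h_i^2/2$. So it at least halves $D_i$, and it changes no
other $D_j$. Hence there are at most $\log_2D$ swaps, where $D$ is the initial value
of $\prod_jD_j$. Also $1/D\le h_j^2\le D$ throughout, so a vector $b_j$ has length at
most $\sqrt{nD}$ once its subtractions are done. Each of the at most $n$ subtractions
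from $b_i$ in a pass multiplies its length by at most
$1+2\|b_j\|/h_j\le1+2\sqrt n\,D$. Thus all numbers have polynomial length.
\end{proof}

\begin{proof}[Formal Proof of Lemma~\ref{lem:int}]
Put
\[
\delta=n^{-2},\qquad M=\delta^{-4}=n^8,\qquad R=4^n .
\]
After $t$ completed rounds the algorithm holds a basis of a lattice
$\Lambda\subseteq\Z^{d+t}$. For $v\in\R^{d+t}$ let
\[
\pi(v)=\tfrac1M(v_1,\dots,v_d),\qquad \sigma(v)=v_{d+1}+\dots+v_{d+t}.
\]
The \emph{norm} of a linear form $\psi$ on a subspace $H$ is the length of the vector
$f\in H$ with $\psi(v)=f\cdot v$ for all $v\in H$. Equivalently, it is the maximum of
$\psi$ on the unit ball of $H$.

\begin{quote}
{\bf Algorithm.} Start with $\Lambda=M\Z^d$ and repeat:
\begin{enumerate}
\item Prune $\Lambda$ with radius $R$, and let $H$ be the real span of the result.
\item Find $y\in H$ with $y\cdot v=\sigma(v)$ for all $v\in H$. Query $x=\pi(y)$ and
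receive $a$.
\item If the form $v\mapsto a\cdot\pi(v)$ vanishes on $H$, halt.
\item Scale $a$ by a power of two so that this form has norm in $(\delta/4,\delta/2]$
on $H$.
\item Let $\varphi(v)=\lceil a\rceil\cdot\pi(v)$, rounding each entry up, and replace
$\Lambda$ by $\{(v,\varphi(v)):v\in\Lambda\}$.
\end{enumerate}
\end{quote}

We always have $\pi(\Lambda)\subseteq\Z^d$, so the new coordinates are integers.
Rounding changes the form by at most $\sqrt d\,\|v\|/M\le\delta^3\|v\|$ at any $v$.
Since $a\cdot\pi(y)\le0$, it follows that, with norms taken on $H$,
\begin{equation}\label{eq:phi}
\delta/5\le\|\varphi\|\le\delta
\qquad\text{and}\qquad
\varphi(y)\le\delta^3\|y\| .
\end{equation}

\begin{Claim}\label{cl:rounds}
At most $151n^7\le\delta^{-4}/8$ rounds are completed.
\end{Claim}

\begin{proof}
Let $\Delta\ge1$ be the Gram determinant of $\Lambda$. If $f$ represents $\varphi$ in
orthonormal coordinates on $H$, then the map $v\mapsto(v,\varphi(v))$ has Gram matrix
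$I+ff^{\mathsf T}$. So Step~5 keeps the rank and multiplies $\Delta$ by
$1+\|\varphi\|^2\ge1+1/(25n^4)$. Pruning changes $\Lambda$ only by lowering the rank.
Hence, while the rank stays the same, $\Delta$ at least doubles every $25n^4$ rounds.
But after Step~1, Hadamard's inequality gives $\Delta\le(2^nR)^{2n}=2^{6n^2}$. So at
most $150n^6+1$ rounds are completed at each rank $1,\dots,d$, and at rank $0$ the
algorithm halts.
\end{proof}

\begin{Claim}\label{cl:sigma}
After $t$ completed rounds, the norm of $\sigma$ on the span of $\Lambda$ is at most
$\delta\sqrt{2t}\le1/(2\delta)$.
\end{Claim}

\begin{proof}
The second inequality is Claim~\ref{cl:rounds}. We prove the first by induction,
starting from $\sigma=0$. Pruning cannot increase the norm, so in the next round
$\|y\|\le\delta\sqrt{2t}\le1/(2\delta)$. After Step~5 the sum of the added coordinates
of $(v,\varphi(v))$ is $\sigma(v)+\varphi(v)$, and this vector is at least as long as
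$v$. So by~\eqref{eq:phi} the new squared norm is at most
\[
\|\sigma+\varphi\|^2=\|y\|^2+2\varphi(y)+\|\varphi\|^2\le\|y\|^2+2\delta^2
\le2(t+1)\delta^2 .\qedhere
\]
\end{proof}

Now suppose that $u\in\{0,\dots,2^n\}^d$ satisfies $a_s\cdot u>0$ for every reply.
For the scaled reply $a_s$ of a completed round put $z_s=\lceil a_s\rceil\cdot u$, and
let $w_t=(Mu,z_1,\dots,z_t)$. Since $u\ge0$, we have $z_s\ge a_s\cdot u>0$.

\begin{Claim}\label{cl:alive}
After $t$ completed rounds, $w_t\in\Lambda$ and $\|w_t\|\le R$.
\end{Claim}

\begin{proof}
For $t=0$ this holds because $\|Mu\|\le n^{8.5}2^n\le R/\sqrt2$. Suppose it holds for
all $s<t$. For each $1\le s\le t$, the vector $w_{s-1}$ survives the pruning in round
$s$, and Step~5 maps it to $w_s$. So $w_t\in\Lambda$, and~\eqref{eq:phi} gives
$0<z_s\le\delta\|w_{s-1}\|\le\delta\|w_t\|$. By Claim~\ref{cl:sigma},
\[
\sum_{s\le t}z_s^2\;\le\;\delta\|w_t\|\sum_{s\le t}z_s
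\;=\;\delta\|w_t\|\,\sigma(w_t)\;\le\;\tfrac12\|w_t\|^2 .
\]
Hence $\|w_t\|^2\le2\|Mu\|^2\le R^2$.
\end{proof}

In the halting round, $w_t$ therefore survives pruning and lies in $H$. But
$a\cdot\pi(w_t)=a\cdot u>0$, contrary to the test in Step~3. So no such $u$ exists.

It remains to bound the running time. After Step~1 the basis consists of at most $n$
integer vectors, each with $O(n^7)$ coordinates and length at most $8^n$. Step~5 at
most doubles these lengths. The vector $y$ solves a linear system with this data, so
the query has length $\poly(n)$ regardless of the replies. The squared norm in Step~4
is a rational number found by solving another such system. Thus every round takes
polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Run Lemma~\ref{lem:int} in dimension $d+1$ with $n=\max\{2000,(d+1)(L+1)\}$, and let
$e=(2^L,\dots,2^L)\in\Z^d$. Answer a query $(x_0,x)$ as follows. If $x_0\le0$, reply
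with the linear form $(\xi_0,\xi)\mapsto\xi_0$. Otherwise propose $X=x/x_0-e$, receive
$\ell$, and reply with the linear form that equals $\xi_0\,\ell(\xi/\xi_0-e)$ for
$\xi_0\ne0$. Both replies are nonpositive at the query, and (a) follows.

For (b), suppose that an $L$-bit point $U$ makes every $\ell_t$ positive. Let
$q\le2^{dL}$ be the product of its denominators. Then $u=(q,\,q(U+e))$ has integer
entries in $[0,2^n]$ and makes every reply positive. This contradicts the lemma.
\end{proof}

\section{Nash Equilibrium}\label{sec:nash}

A two-player game is a list of $d$ payoffs, one for each player and each pair of pure
strategies. Let $p$ be a profile of mixed strategies and let $p_i'$ be another mixed
strategy of player $i$. Write $\mathrm{gain}_{p,i,p_i'}(\xi)$ for the change in the
expected payoff of $i$, in the game $\xi\in\R^d$, when he alone switches to $p_i'$.
This is a linear function of $\xi$. The profile $p$ is an \emph{equilibrium} of $\xi$
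if no gain is positive. Every game has an equilibrium~\cite{Nash}, and the computation
oracle returns one. In $\Nash\uu$ an $N$-bit game $U$ is hidden, and $\V$ answers a
failing profile with a pair $(i,p_i')$ whose gain in $U$ is positive.

\begin{Thm}\label{thm:nash}
$\Nash\uu$ can be solved in time $\poly(d,N)$ with a $\Nash$ oracle.
\end{Thm}

\begin{proof}
Run Theorem~\ref{thm:point} with $L=N$. When it proposes $X$, obtain an equilibrium
$p$ of the game $X$ and try it. If $\V$ accepts, output $p$. If $\V$ returns
$(i,p_i')$, reply with $\ell=\mathrm{gain}_{p,i,p_i'}$, which satisfies
$\ell(X)\le0<\ell(U)$. By (b), the algorithm cannot halt on such replies. So by (a),
some trial is accepted within $\poly(d,N)$ rounds. All the games $X$ have length
$\poly(d,N)$, and therefore so do all trials and replies.
\end{proof}

The same proof covers some variants. If $N$ is unknown, try $L=1,2,4,\dots$ in turn.
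If the strategy sets are unknown, as~\cite{BCZ} allows, work with the strategies seen
so far, and restart whenever a deviation uses a new one. With any number of players,
suppose that both oracles work with $\epsilon$-equilibria, meaning that no gain
exceeds a given rational $\epsilon>0$. Then reply with
$\ell=\mathrm{gain}_{p,i,p_i'}-\epsilon$. If payoffs are normalized to $[0,1]$, a
proposal outside that box is answered by a violated bound, as in the next section.

\section{Core of Cooperative Games}

Let $A$ be a set of $n$ agents, and let $c$ be a monotone cost function on its
subsets, with $c(\emptyset)=0$ and $N$-bit values. Write
$\alpha(S)=\sum_{i\in S}\alpha_i$. The \emph{core} is the set of $\alpha\in\R^n$ with
$\alpha(A)\ge c(A)$ and $\alpha(S)\le c(S)$ for all $S\subseteq A$. In $\Core\uu$ the
function $c$ is hidden, and $\V$ names a violated inequality without disclosing its
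right-hand side.

\begin{Thm}\label{thm:core}
In time $\poly(n,N)$, and without the computation oracle, one can find a vector in the
hidden core or determine that the core is empty.
\end{Thm}

\begin{proof}
Every core vector satisfies
$0\le c(A)-c(A\setminus\{i\})\le\alpha_i\le c(\{i\})\le2^N$. So a nonempty core is a
polytope and has a vertex $U$. This vertex solves a nonsingular $n\times n$ system
with $0/1$ coefficients and $N$-bit right-hand sides. By Cramer's rule its coordinates
have a common denominator at most $n!\,2^{nN}$. Hence $U$ is $L$-bit for
$L=n^2+(n+1)N$.

Run Theorem~\ref{thm:point} with $d=n$ and this $L$. When it proposes $\alpha$, first
check that $\alpha\in[0,2^N]^n$. If so, try $\alpha$, and output it if $\V$ accepts.
In all other cases reply as follows:
\[
\ell(\xi)=
\begin{cases}
\xi_i-\alpha_i & \text{if }\alpha_i<0,\\
\alpha_i-\xi_i & \text{if }\alpha_i>2^N,\\
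\alpha(S)-\xi(S) & \text{if $\V$ reports }\alpha(S)>c(S),\\
\xi(A)-\alpha(A) & \text{if $\V$ reports }\alpha(A)<c(A).
\end{cases}
\]
Each reply vanishes at $\alpha$ and is positive on the whole core. So if the algorithm
halts, (b) shows that the core is empty. The time bound follows from (a).
\end{proof}

Theorems~\ref{thm:sm}, \ref{thm:sat}, \ref{thm:nash} and~\ref{thm:core} together
prove Theorem~\ref{thm:main}.

\section{Concluding Remarks}

For $\Nash$ and $\Core$, it is enough that every error yields an inequality which
fails at the current guess and holds strictly at one fixed point of bounded bit
length. No lower bound on volume or margin enters the argument. We close with two
questions.
\begin{itemize}
\item Lemma~\ref{lem:int} uses $O(n^7)$ queries. Can an equally short proof approach
the bounds of~\cite{Jiang}?
\item If $\V$ always returns a pure deviation, can $\Nash\uu$ be solved in polynomial
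time with no lattice reduction at all?
\end{itemize}

\end{document}
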